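\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Ext}{\operatorname{Ext}^{-1/2}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\K}{\mathbb K}
\newcommand{\As}{\mathfrak A}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Folding, shape and semi-invertible extensions]{Folding, shape and
semi-invertible extensions of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$, $A'$ and $B$ be $C^*$-algebras, the first two separable, the last
stable and $\sigma$-unital. We give a short proof of the theorem of Manuilov
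and Thomsen that folding defines an associative pairing
$\Ext(A,B)\times[[A',A]]\to\Ext(A',B)$, and of their theorem that automatic
semi-invertibility of extensions passes from $A'$ to every algebra which is
homotopy symmetric relative to $A'$. Both follow from one fact: folding one
summand in a sum of two asymptotic extensions does not affect whether the sum
is asymptotically split.
\end{abstract}

\maketitle

\section{Introduction}

An extension of a non-nuclear $C^*$-algebra need not be invertible. Manuilov
and Thomsen have shown that it is nevertheless often \emph{semi-invertible}:
after a second extension has been added, the Busby invariant lifts to an
asymptotic homomorphism in the sense of Connes and Higson, \cite{CH}. The
semi-invertible extensions of $A$ by $B$ give rise to a group $\Ext(A,B)$.

The main result of \cite{MT3} is that this group is functorial for asymptotic
homomorphisms. An extension $\varphi$ of $A$ and an asymptotic homomorphism
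$\lambda:A'\to A$ compose only to an asymptotic extension, but a procedure
called \emph{folding}, \cite{MT1}, \cite{MT2}, turns $\varphi\circ\lambda$ into
a genuine one. Folding involves many choices. The theorem says that they are
immaterial, and that the outcome is a pairing
$$
\Ext(A,B)\times[[A',A]]\to\Ext(A',B).
$$
Its companion in \cite{MT3} says that all extensions of $A$ by $B$ are
semi-invertible when those of $A'$ are, provided that
$[\id_A]+[\psi]\in[[A,A\otimes\K]]$ factors through $A'\otimes\K$ for some
$\psi$. In view of the work of Dadarlat, \cite{D}, this makes automatic
semi-invertibility a shape invariant.

The proof in \cite{MT3}, which is the only one we know of, compares foldings
with one another. It reduces to uniformly continuous lifts and homotopies,
develops a second picture of folding by means of Kasparov's stabilisation
theorem, interlaces two approximate units with a third, and analyses foldings
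of foldings to obtain associativity. It also depends on Lemma~4.4 of
\cite{MT2}, by which an asymptotically split sum stays so when both summands
are folded.

The purpose of this paper is to prove the same theorems without any of these
steps. We compare a folding $\varphi_f$ only with the asymptotic extension
$\varphi$ it comes from, and show that for every asymptotic extension $\psi$,
$$
\varphi\oplus\psi \text{ is asymptotically split}
\iff
\varphi_f\oplus\psi \text{ is asymptotically split.}
$$
The left side does not mention the folding data, so independence of the choices
is automatic, and associativity and compatibility with $E$-theory become
formal. The two implications come from the same convex combination, and the
only approximate unit involved is the one which defines $\varphi_f$.

Several ingredients have predecessors. The homotopy invariance in
Lemma~\ref{homotopy} is Lemma~4.3 of \cite{MT2}, where it is proved by
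Voiculescu's tri-diagonal method, \cite{V}; see also \cite{CS}. The use of
mapping cylinders for homotopy lifting is due to Shulman, \cite{S}. In place of
her presentation of the cylinder by generators and relations we use the formula
of the Connes--Higson construction. Cutting a splitting along a path in the
ideal is an idea from the proof of Lemma~2.5 of \cite{MT3}, and the function
(\ref{profile}) is an explicit counterpart of those constructed in Lemma~2.6
there. None of these results is assumed below. The tools we take for granted
are the Bartle--Graves theorem, quasi-central approximate units and the
composition product.

\section{The pairing of extensions and asymptotic homomorphisms}

Throughout, $A$, $A'$ and $A''$ are separable $C^*$-algebras, $B$ is stable and
$\sigma$-unital, and $q:M(B)\to Q(B)=M(B)/B$ is the quotient map.

\subsection{Asymptotic extensions}

Put $T=[1,\infty)$. By a \emph{family} $X:A\to D$ we mean a continuous, not
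necessarily linear, map $A\to C_b(T,D)$, written $X_t(a)$. Thus
equi-continuity is part of the definition. The \emph{defects} of a map
$x:A\to D$ are the elements
$$
x(a)x(b)-x(ab),\qquad x(a)+zx(b)-x(a+zb),\qquad x(a)^*-x(a^*),
$$
where $a,b\in A$ and $z\in\mathbb C$. We write $\delta x$ for any one of them.
A formula containing $\delta$ is asserted for each fixed type of defect and
each fixed $a,b,z$, and formulas between maps on $A$ are likewise meant
pointwise. We write $f\sim g$ when $\|f(t)-g(t)\|\to0$ as $t\to\infty$.

An \emph{asymptotic homomorphism} is a family $X$ with $\delta X\sim0$. By the
Bartle--Graves theorem a surjective $*$-homomorphism has a continuous right
inverse, so every $*$-homomorphism $A\to\As D=C_b(T,D)/C_0(T,D)$ is induced by
such a family. A homotopy is an asymptotic homomorphism $A\to C([0,1],D)$, and
$[[A,D]]$ is the set of homotopy classes. A \emph{re-parametrisation} is a
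continuous, non-decreasing and unbounded function $r:T\to T$. An asymptotic
homomorphism $X$ is homotopic to $X^r=(X_{r(t)})_{t\in T}$ through
$X_{(1-s)t+sr(t)}$.

We need the following description of the composition product, \cite{CH},
\cite[Section~25.3]{B}. Let $\lambda:A'\to A$ and $\varphi:A\to D$ be
asymptotic homomorphisms, and fix a countable dense set $A'_0\subseteq A'$. For
every re-parametrisation $r$ which grows fast enough there is an asymptotic
homomorphism $\kappa:A'\to D$ with
\begin{equation}\label{product}
\kappa_t(a)\sim\varphi_{r(t)}(\lambda_t(a)),\qquad a\in A'_0,
\end{equation}
and $[\varphi]\bullet[\lambda]=[\kappa]$ is a well-defined associative product
of homotopy classes. By (\ref{product}) it respects direct sums in $\varphi$,
and $[\varphi]\bullet[\lambda]=[\varphi\circ\lambda]$ when $\varphi$ is a
$*$-homomorphism.

An \emph{asymptotic extension} is an asymptotic homomorphism
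$\varphi:A\to Q(B)$. The \emph{extensions}, that is, the $*$-homomorphisms
$A\to Q(B)$, are those which are constant in $t$. A \emph{lift} of $\varphi$ is
a family $X:A\to M(B)$ with $q\circ X=\varphi$; lifts exist by Bartle--Graves.
A lift which is an asymptotic homomorphism is a \emph{splitting}, and $\varphi$
is \emph{asymptotically split} when it has one. For this it suffices that
$q\circ\pi\sim\varphi$ for some asymptotic homomorphism $\pi:A\to M(B)$,
because we can subtract from $\pi$ a continuous lift $A\to C_0(T,M(B))$ of
$q\circ\pi-\varphi$.

The sum $\varphi\oplus\psi$ is $\diag(\varphi,\psi)$, with $M_2(B)$ identified
with $B$ in the usual way. It is commutative and associative up to conjugation
by unitaries from $M(B)$. Sums and unitary conjugates of asymptotically split
asymptotic extensions are again asymptotically split.

\begin{lemma}\label{compose}
Let $\varphi:A\to Q(B)$ be an asymptotically split asymptotic extension and
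$\lambda:A'\to A$ an asymptotic homomorphism. Then $[\varphi]\bullet[\lambda]$
has an asymptotically split representative. If $\varphi$ is an extension, then
$\varphi\circ\lambda$ is asymptotically split.
\end{lemma}

\begin{proof}
Apply (\ref{product}) to a splitting of $\varphi$, with $r$ fast enough also
for $\varphi$. This gives an asymptotic homomorphism $\kappa:A'\to M(B)$ with
$q(\kappa_t(a))\sim\varphi_{r(t)}(\lambda_t(a))$ for $a\in A'_0$, so
$q\circ\kappa$ represents $[\varphi]\bullet[\lambda]$. If $\varphi$ is an
extension, then $q\circ\kappa\sim\varphi\circ\lambda$ on $A'_0$, and by
equi-continuity on $A'$.
\end{proof}

Recall from \cite{A} that if $J$ is an ideal in $E$, then the convex hull of
any tail of an approximate unit of $J$ contains elements which commute, up to a
prescribed error, with a prescribed compact subset of $E$.

\begin{lemma}\label{homotopy}
Let $\varphi,\varphi':A\to Q(B)$ be homotopic asymptotic extensions. If
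$\varphi$ is asymptotically split, then so is $\varphi'$.
\end{lemma}

\begin{proof}
Let $\pi$ be a splitting of $\varphi$ and $\alpha$ a homotopy from $\varphi$ to
$\varphi'$. Take a separable $C^*$-algebra $E\subseteq M(B)$ such that
$\pi_t(a)\in E$ and $\alpha_t(a)\in C([0,1],q(E))$ for all $t$ and $a$. Put
$J=E\cap B$ and
$$
Z=\{(m,g)\in E\oplus C([0,1],q(E)):\ q(m)=g(0)\}.
$$
Then $(\pi,\alpha):A\to Z$ is an asymptotic homomorphism and
$\varphi'=\rho\circ(\pi,\alpha)$, where $\rho:Z\to Q(B)$ is the extension
$\rho(m,g)=g(1)$. By Lemma~\ref{compose} it is enough to show that $\rho$ is
asymptotically split.

Let $(v_t)_{t\in T}$ be the linear interpolation of a sequential approximate
unit of $J$ which is quasi-central in $E$. The formula
$$
g\otimes m\longmapsto\big(g(1-v_t)m\big)_{t\in T}
$$
defines a $*$-homomorphism $C[0,1]\otimes E\to\As M(B)$. It vanishes on
$C_0(0,1]\otimes J$, which is the kernel of the surjection
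$C([0,1],E)\to Z$, $G\mapsto(G(0),q\circ G)$. It therefore descends to $Z$, and
there it lifts $\rho$ because $q(g(1-v_t)m)=g(1)q(m)$.
\end{proof}

\subsection{Foldings}

A \emph{unit sequence} is an approximate unit $u_0\le u_1\le\cdots$ of positive
contractions in $B$ with $u_{n+1}u_n=u_n$. We define $u_p$ for all real
$p\ge0$ by linear interpolation, and put $\Delta_j=(u_j-u_{j-1})^{1/2}$ for
integers $j\ge0$, where $u_{-1}=0$. All these elements commute,
$\sum_j\Delta_j^2=1$ strictly, $\Delta_i\Delta_j=0$ for $|i-j|\ge2$, and
\begin{equation}\label{support}
u_p\Delta_j=\Delta_j\quad(j\le p-1),\qquad u_p\Delta_j=0\quad(j\ge p+2).
\end{equation}
For uniformly bounded $c_{ij}\in M(B)$ the following sum converges strictly,
and
\begin{equation}\label{band}
\Big\|\sum_{|i-j|\le1}\Delta_ic_{ij}\Delta_j\Big\|\le3\sup_{i,j}\|c_{ij}\|,
\end{equation}
since it is the compression of a tri-diagonal matrix by the isometry
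$B\to l^2(B)$, $b\mapsto(\Delta_jb)_j$.

\emph{Folding data} $f$ for an asymptotic extension $\varphi$ consist of a lift
$\overline\varphi$, a unit sequence $\{u_n\}$, and an unbounded sequence
$t_0\le t_1\le\cdots$ in $T$ with $t_n\le n$ for $n\ge1$, such that as
$n\to\infty$,
\begin{enumerate}
\item[a1)] $\sup_{t\in[t_n,t_{n+1}]}
  \|\overline\varphi_t(a)-\overline\varphi_{t_n}(a)\|\to0$,
\item[a2)] $\sup_{t\le n+2}\|[u_n,\overline\varphi_t(a)]\|\to0$, and
\item[a3)] $\sup_{t\le n+2}
  \big(\|(1-u_n)\delta\overline\varphi_t\|-\|\delta\varphi_t\|\big)\to0$.
\end{enumerate}
The corresponding \emph{folding} is $\varphi_f=q\circ\overline\varphi_f$, where
$$
\overline\varphi_f(a)=\sum_{j=0}^\infty\Delta_j\overline\varphi_{t_j}(a)\Delta_j .
$$
All folding data in the sense of \cite{MT3} are of this kind.

Folding data exist for any lift. Indeed, let $F_1\subseteq F_2\subseteq\cdots$
be finite sets with dense union in $A$. Subdivide each interval $[k,k+1]$ so
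that $\overline\varphi_t(a)$, $a\in F_k$, varies by at most $1/k$ on each
piece, and list the division points as $t_0=t_1<t_2<\cdots$. Then choose the
$u_n$ recursively, from the convex hulls of sufficiently late tails of a fixed
unit sequence, so that the suprema in a2) and a3) are at most $1/n$ for
$a,b\in F_n$ and $|z|\le n$. Equi-continuity gives a1)--a3) in general.

Given folding data, let $\tau:[0,\infty)\to T$ be the linear interpolation of
$n\mapsto t_n$, and set
$$
x_r=\overline\varphi_{\tau(r)},\qquad r\ge0 .
$$
Then, as $r\to\infty$,
\begin{enumerate}
\item[a4)] $x_{r'}-x_r\to0$, uniformly for $|r'-r|\le4$,
\item[a5)] $[u_p,x_r]\to0$ and $(1-u_p)\delta x_r\to0$, uniformly for real
  $p\ge r$, and
\item[a6)] $[\Delta_j,x_r]\to0$ and $\Delta_j\delta x_r\to0$, uniformly for
  integers $j\ge r$.
\end{enumerate}
Here a4) follows from a1). Since $\tau(r)\le r$ for $r\ge1$ and
$\delta\varphi_{\tau(r)}\to0$, conditions a2) and a3) give the limits in a5)
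uniformly for integers $p\ge r-2$. Convex combinations of these give a5). They
also give a6), by polynomial approximation of the square root and because
$\Delta_j=\Delta_j(1-u_{j-2})$.

Let $y_j:A\to M(B)$ be a pointwise bounded sequence of maps, and let
$Y=\sum_j\Delta_jy_j\Delta_j$. From $\sum_i\Delta_i^2=1$ we get
\begin{equation}\label{defect}
\delta Y=\sum_{|i-j|\le1}\Delta_ic_{ij}\Delta_j .
\end{equation}
Here $c_{ij}=\Delta_i\Delta_j\delta y_j$ for the second and third types of
defect, while for the first
\begin{equation}\label{cij}
c_{ij}=\Delta_i\Delta_j\delta y_j+
\Big([y_i,\Delta_i]\Delta_j+\Delta_i(y_i-y_j)\Delta_j
+\Delta_i[y_j,\Delta_j]\Big)(a)\,y_j(b),
\end{equation}
the large bracket being equal to $y_i\Delta_i\Delta_j-\Delta_i\Delta_jy_j$.
When $y_j=x_j$, we have $c_{ij}\to0$ by a4) and a6). Then (\ref{band}) shows
that $\delta\overline\varphi_f\in B$, so $\varphi_f$ is an extension.

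\subsection{A gluing lemma}

\begin{defn}
Let $e=(e_t)_{t\in T}$ be a continuous path of positive contractions in $B$.
Two families $X,Y:A\to M(B)$ \emph{match along} $e$ when
$$
[e,X]\sim[e,Y]\sim0,\qquad
e(1-e)(X-Y)\sim0,\qquad
(1-e)\delta X\sim(1-e)\delta Y\sim0 .
$$
\end{defn}

Note that this is symmetric in $X$ and $Y$.

\begin{lemma}\label{glue}
Let $\varphi,\psi:A\to Q(B)$ be asymptotic extensions such that
$\varphi\oplus\psi$ is asymptotically split. Let $X$ be a lift of $\varphi$ and
$\{u_n\}$ a unit sequence. There is a re-parametrisation $N$, with
$N(t)\ge t+2$, which has the following property.

If an asymptotic extension $\varphi'$ has a lift $Y$ which matches $X$ along
$e_t=u_{N(t)}$, then $\varphi'\oplus\psi$ is asymptotically split.
\end{lemma}

\begin{proof}
Let $\pi=(\pi^{ij}):A\to M_2(M(B))$ be a splitting of $\varphi\oplus\psi$. The
family $k=\pi-\diag(X,\pi^{22})$ takes values in $M_2(B)$. With $F_n$ as above,
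the entries of $k_t(a)$ for $a\in F_n$ and $t\le n+1$ form a compact set
$K_n\subseteq B$. Choose an increasing sequence $N(n)\ge n+3$ such that
$$
\|(1-u_p)c\|+\|c(1-u_p)\|\le1/n,\qquad c\in K_n,\ p\ge N(n),
$$
and interpolate $N$ linearly. Then $d=\diag(1-e,0)$ satisfies
$dk\sim kd\sim0$.

Suppose that $Y$ matches $X$ along $e$, and put $Y'=\diag(Y,0)$. Since
$d\pi\sim d\diag(X,0)$ and $\pi d\sim\diag(X,0)d$, we have
\begin{equation}\label{central}
[d,\pi]\sim[d,Y']\sim0,\qquad d(1-d)(\pi-Y')\sim0,\qquad d\,\delta Y'\sim0 .
\end{equation}
As $q(d)=\diag(1,0)$, the family
$$
\pi'=(1-d)\pi+dY'
$$
is a lift of $\varphi'\oplus\psi$. Because $d$ commutes asymptotically with
$\pi$ and $Y'$, its multiplicative defect satisfies
$$
\delta\pi'\sim(1-d)\delta\pi+d\,\delta Y'
-d(1-d)\big(\pi(a)-Y'(a)\big)\big(\pi(b)-Y'(b)\big).
$$
For the other two defects the same holds without the last term. Hence
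$\delta\pi'\sim0$ by (\ref{central}), and $\pi'$ is a splitting.
\end{proof}

\subsection{On the complements of a folding}

Fix folding data $f$ for an asymptotic extension $\varphi$, with $u_p$,
$\Delta_j$, $\tau$ and $x_r$ as above. The next lemma supplies the matching
families.

\begin{lemma}\label{match}
Let $N$ be a re-parametrisation with $N(t)\ge t+2$. Let
$h_t:[0,\infty)\to[0,\infty)$, $t\in T$, be $2$-Lipschitz functions, with
$h_t(r)$ continuous in $t$, such that
$$
t\le h_t(r)\le r\quad(r\ge t),\qquad h_t(r)=r\quad(r\ge2N(t)).
$$
Set
$$
X_t=x_{h_t(N(t))},\qquad Y_t=\sum_{j=0}^\infty\Delta_jx_{h_t(j)}\Delta_j .
$$
Then $Y$ is a lift of $\varphi_f$, and $X$ and $Y$ match along $e_t=u_{N(t)}$.
\end{lemma}

\begin{proof}
By (\ref{band}), $Y$ is pointwise bounded and equi-continuous. Locally in $t$,
the difference $Y_t(a)-\overline\varphi_f(a)$ is a finite sum of continuous
$B$-valued functions. So $Y$ is a lift of $\varphi_f$.

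Since $t\le h_t(N(t))\le N(t)$, condition a5) gives $[e,X]\sim0$ and
$(1-e)\delta X\sim0$. Write $y_j=x_{h_t(j)}$. By a4) and a6),
\begin{equation}\label{small}
y_{j+1}-y_j\sim0,\quad[\Delta_j,y_j]\sim0,\quad\Delta_j\delta y_j\sim0,
\qquad\text{uniformly for } j\ge t.
\end{equation}
By (\ref{support}), multiplication by $1-e_t$ from the left removes the terms
of (\ref{defect}) with $i\le N(t)-1$. In the remaining terms $i,j\ge t$, so
their coefficients $c_{ij}$ tend to zero uniformly, by (\ref{cij}) and
(\ref{small}). Now (\ref{band}) gives $(1-e)\delta Y\sim0$.

Finally, let $I_t$ be the set of integers $j$ with $N(t)-1<j<N(t)+2$. It has at
most three elements. For $j\notin I_t$, (\ref{support}) shows that $e_t$
commutes with $\Delta_jy_j\Delta_j$ and that $e_t(1-e_t)\Delta_j=0$. For
$j\in I_t$, (\ref{small}) and a4) give
$\Delta_jy_j\Delta_j\sim\Delta_j^2y_j\sim\Delta_j^2X$. Therefore
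$$
[e,Y]\sim\sum_{j\in I_t}\Delta_j^2[e,X]\sim0
$$
and
$$
e(1-e)Y\sim e(1-e)\sum_{j\in I_t}\Delta_j^2X=e(1-e)X,
$$
which completes the proof.
\end{proof}

\begin{prop}\label{main}
Let $\varphi,\psi:A\to Q(B)$ be asymptotic extensions, and let $\varphi_f$ be
any folding of $\varphi$. Then $\varphi\oplus\psi$ is asymptotically split if
and only if $\varphi_f\oplus\psi$ is.
\end{prop}

\begin{proof}
Suppose that $\varphi\oplus\psi$ is asymptotically split. So is
$\varphi^\tau\oplus\psi$, by Lemma~\ref{homotopy}. Let $N$ be given by
Lemma~\ref{glue} for the lift $(x_t)_{t\in T}$ of $\varphi^\tau$ and the unit
sequence of $f$. The functions
\begin{equation}\label{profile}
h_t(r)=\max\big\{t,\ \min\{r,\ 2(r-N(t))\}\big\}
\end{equation}
satisfy the hypotheses of Lemma~\ref{match}, and $h_t(N(t))=t$. So $\varphi_f$
has a lift which matches $(x_t)_{t\in T}$ along $u_{N(t)}$, and
$\varphi_f\oplus\psi$ is asymptotically split.

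Conversely, suppose that $\varphi_f\oplus\psi$ is asymptotically split. Let $N$
be given by Lemma~\ref{glue} for the constant lift $\overline\varphi_f$ and the
same unit sequence. Lemma~\ref{match} with $h_t(r)=r$ says that the lift
$(x_{N(t)})_{t\in T}$ of $\varphi^{\tau\circ N}$ matches $\overline\varphi_f$
along $u_{N(t)}$. Hence $\varphi^{\tau\circ N}\oplus\psi$ is asymptotically
split, and by Lemma~\ref{homotopy} so is $\varphi\oplus\psi$.
\end{proof}

By a \emph{complement} of an asymptotic extension $\theta$ we mean a genuine
extension $\chi$ such that $\theta\oplus\chi$ is asymptotically split.

\begin{cor}\label{complement}
Let $\theta,\theta':A\to Q(B)$ be asymptotic extensions.
\begin{enumerate}
\item[i)] If $\theta$ and $\theta'$ are homotopic, then $\theta$, $\theta'$ and
all their foldings have the same complements.
\item[ii)] If $\theta\oplus\theta'$ is asymptotically split, then $\theta$ has
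a complement.
\end{enumerate}
\end{cor}

\begin{proof}
For i), combine Lemma~\ref{homotopy} and Proposition~\ref{main}. In ii), any
folding of $\theta'$ is a complement, by Proposition~\ref{main}.
\end{proof}

\subsection{Construction of the pairing}

An extension is \emph{semi-invertible} when it has a complement. The abelian
group $\Ext(A,B)$ is the quotient of the set of semi-invertible extensions by
the relation generated by unitary equivalence and addition of asymptotically
split extensions. Every complement of $\varphi$ represents $-[\varphi]$. We can
now prove Theorems~2.11 and~2.13 of \cite{MT3}.

\begin{thm}\label{pairing}
Let $A$, $A'$, $A''$ be separable and $B$ stable and $\sigma$-unital. The
formula $[\varphi]\star[\lambda]=[(\varphi\circ\lambda)_f]$, in which $f$ may
be any folding data for $\varphi\circ\lambda$, defines a map
$$
\star:\Ext(A,B)\times[[A',A]]\to\Ext(A',B).
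$$
It is additive in the first variable, and for all $[\nu]\in[[A'',A']]$,
$$
([\varphi]\star[\lambda])\star[\nu]=[\varphi]\star([\lambda]\bullet[\nu]).
$$
\end{thm}

\begin{proof}
Let $\varphi$ be a semi-invertible extension of $A$, with complement
$\varphi'$. By Lemma~\ref{compose},
$(\varphi\circ\lambda)\oplus(\varphi'\circ\lambda)$ is asymptotically split, so
$\varphi\circ\lambda$ has a complement by Corollary~\ref{complement}~ii). Let
$\chi$ be any complement. By Corollary~\ref{complement}~i), it is a complement
of every folding $(\varphi\circ\lambda')_f$ with $[\lambda']=[\lambda]$. All
these foldings are therefore semi-invertible, and
\begin{equation}\label{minus}
[(\varphi\circ\lambda')_f]=-[\chi].
\end{equation}
In particular this class depends only on $\varphi$ and $[\lambda]$.

Unitarily equivalent asymptotic extensions have the same complements, and a sum
of complements is a complement of the sum. If $\varphi$ is asymptotically
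split, Lemma~\ref{compose} allows us to take $\chi=0$. So (\ref{minus}) shows
that $\star$ is well defined and additive in $[\varphi]$.

Let $\kappa$ represent $[\lambda]\bullet[\nu]$. Then
$(\varphi\circ\kappa)\oplus(\chi\circ\nu)$ represents
$[(\varphi\circ\lambda)\oplus\chi]\bullet[\nu]$, and it is asymptotically split
by Lemmas~\ref{compose} and~\ref{homotopy}. By Proposition~\ref{main} it stays
so when we fold first one summand and then the other. Hence
$$
[\varphi]\star[\kappa]=-([\chi]\star[\nu])=(-[\chi])\star[\nu]
=([\varphi]\star[\lambda])\star[\nu],
$$
as asserted.
\end{proof}

\section{Automatic semi-invertibility}

Choose isometries $V_1,V_2,\dots\in M(B)$ with $\sum_iV_iV_i^*=1$ strictly, and
identify $B\otimes\K$ with $B$ by $b\otimes e_{ij}\mapsto V_ibV_j^*$. Then
$M(B)\otimes\K\subseteq M(B)$ and $Q(B)\otimes\K\subseteq Q(B)$. An extension
$\varphi$ of $A$ by $B$ thus gives an extension
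$\widetilde\varphi=\varphi\otimes\id_\K$ of $A\otimes\K$ by $B$. Let
$s_A(a)=a\otimes e_{11}$; its class in $[[A,A\otimes\K]]$ is denoted by
$[\id_A]$. The extension
$\widetilde\varphi\circ s_A=q(V_1)\varphi(\cdot)q(V_1)^*$ is unitarily
equivalent to $\varphi\oplus0$.

\begin{lemma}\label{stable}
If every extension of $A'$ by $B$ is semi-invertible, then so is every
extension of $A'\otimes\K$ by $B$.
\end{lemma}

\begin{proof}
Let $\varphi$ be an extension of $A'\otimes\K$, and let $\chi$ be a complement
of $\varphi\circ s_{A'}$. Tensor a splitting of their sum with $\id_\K$, using
the canonical map $(\As D)\otimes\K\to\As(D\otimes\K)$. This shows that
$\widetilde\chi$ is a complement of
$\widetilde\varphi\circ(s_{A'}\otimes\id_\K)$. The maps
$k\mapsto e_{11}\otimes k$ and $k\mapsto k\otimes e_{11}$ from $\K$ to
$\K\otimes\K$ are unitarily conjugate, and hence homotopic. By
Lemma~\ref{homotopy}, $\widetilde\chi$ is then a complement of
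$\widetilde\varphi\circ s_{A'\otimes\K}$, and so of $\varphi\oplus0$. Thus
$0\oplus\widetilde\chi$ is a complement of $\varphi$.
\end{proof}

The next result is Theorem~3.3 of \cite{MT3}. With $C=A'$ its hypothesis is
that $A$ is \emph{homotopy symmetric relative to} $A'$. With $C=A'\otimes\K$ it
is the version stated in the introduction of \cite{MT3}. Shape domination is
the case $\psi=0$.

\begin{thm}\label{shape}
Let $A$, $A'$ be separable and $B$ stable and $\sigma$-unital, and let $C$ be
$A'$ or $A'\otimes\K$. Suppose that
$$
[\id_A]+[\psi]=[\mu]\bullet[\lambda]\quad\text{in }[[A,A\otimes\K]]
$$
for some asymptotic homomorphisms $\lambda:A\to C$, $\mu:C\to A\otimes\K$ and
$\psi:A\to A\otimes\K$.

If every extension of $A'$ by $B$ is semi-invertible, then so is every
extension of $A$ by $B$.
\end{thm}

\begin{proof}
Let $\varphi$ be an extension of $A$. A folding of $\widetilde\varphi\circ\mu$
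is an extension of $C$, so it has a complement $\chi$, by hypothesis or by
Lemma~\ref{stable}. By Proposition~\ref{main},
$(\widetilde\varphi\circ\mu)\oplus\chi$ is asymptotically split. Its product
with $[\lambda]$ is represented by
\begin{equation}\label{sum}
\big(\widetilde\varphi\circ(s_A\oplus\psi)\big)\oplus(\chi\circ\lambda),
\end{equation}
which is therefore asymptotically split, by Lemmas~\ref{compose}
and~\ref{homotopy}. The sum $s_A\oplus\psi$ is formed with two isometries
$w_1,w_2\in M(\K)$, and $\widetilde\varphi$ carries it to the sum formed with
$1\otimes w_1,1\otimes w_2\in M(B\otimes\K)$. So (\ref{sum}) is unitarily
equivalent to
$$
\varphi\oplus\big(0\oplus(\widetilde\varphi\circ\psi)\oplus(\chi\circ\lambda)\big),
$$
and $\varphi$ has a complement by Corollary~\ref{complement}~ii).
\end{proof}

\section{Relation to the Connes--Higson map}

The Connes--Higson construction, \cite{CH}, gives a group homomorphism
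$CH:\Ext(A,B)\to[[SA,B]]$ which is natural for $*$-homomorphisms in the first
variable, cf.\ \cite{MT1}. Theorem~4.1 of \cite{MT3} extends the naturality to
asymptotic homomorphisms. With (\ref{minus}) available, this too needs no
estimates.

\begin{thm}
For $[\varphi]\in\Ext(A,B)$ and $[\lambda]\in[[A',A]]$ we have
$$
CH([\varphi]\star[\lambda])=CH[\varphi]\bullet[S\lambda].
$$
\end{thm}

\begin{proof}
Let $\chi$ be a complement of $\varphi\circ\lambda$ and $\pi$ a splitting of
$(\varphi\circ\lambda)\oplus\chi$. The elements
$\beta_t(a)=(\lambda_t(a),a,\pi_t(a))$ generate a separable $C^*$-subalgebra
$E$ of $A\oplus A'\oplus M(B)$, and $\beta:A'\to E$ is an asymptotic
homomorphism. The coordinate projections $p_1,p_2,p_3$ satisfy
$(\varphi\circ p_1)\oplus(\chi\circ p_2)=q\circ p_3$ on the generators, and
hence on $E$. This extension of $E$ is thus split, and
$$
CH[\varphi]\bullet[Sp_1]+CH[\chi]\bullet[Sp_2]=0 .
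$$
Taking the product with $[S\beta]$ gives
$CH[\varphi]\bullet[S\lambda]+CH[\chi]=0$. By (\ref{minus}),
$-[\chi]=[\varphi]\star[\lambda]$, and the formula follows.
\end{proof}

\end{document}
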